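\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wphi}{\widetilde{\phi}}

\begin{document}

\title{Symmetric Braces and the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the categories of symmetric brace algebras and
of pre-Lie algebras are isomorphic, for graded modules over any commutative
ring. The braces are treated as iterated derivatives. The brace axiom then
follows from a chain rule, and the symmetry of the braces is read off from
one case of the axiom. As applications, we recover the description of free
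algebras by rooted trees and the symmetrization of brace algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Composition of multilinear maps underlies much of deformation theory and of
the theory of strongly homotopy algebras. Insertion of one map into another
leads to pre-Lie algebras~\cite{Ger}. Simultaneous insertion of several maps
leads to brace algebras~\cite{GV} and, for antisymmetric maps, to the
\emph{symmetric brace algebras} of Lada and Markl~\cite{LM}. A theorem of
Guin and Oudom~\cite{OG} says that the single insertion already carries all
the information: symmetric brace algebras and pre-Lie algebras form
isomorphic categories. There is only one candidate for the braces of a
pre-Lie algebra, given by a recursion. The difficulty is to show that these
braces are symmetric and satisfy the whole family of brace axioms.

Guin and Oudom verify the symmetry by expanding the recursion twice. They
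then extend the product to the symmetric algebra, prove that the extension
is compatible with the coproduct and again obeys the recursion, and deduce
the brace axiom. Lada and Markl instead generalize the axiom to rooted
trees, construct the free symmetric brace algebra, and appeal to the
description of free pre-Lie algebras by Chapoton and Livernet~\cite{CL}.

The closest relative of our argument is Foissy's version~\cite[Section~1]{Foi}
of the Guin--Oudom construction; see also~\cite{ELM}
and~\cite[Section~2]{AEMM}. There an arbitrary bilinear product is extended
to the tensor Hopf algebra, an ordered form of the brace axiom is reached
as the last of a series of identities, and the structure is then shown to
descend to a quotient. Thus it is known that the ordered axiom needs no
hypothesis on the product, and that it may be proved before the symmetry.

In this note we keep that order, and the recursion of~\cite{OG}, but remove
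the auxiliary structures. No tensor or symmetric algebra, coproduct,
extended product, tree or operad enters the proof, and no outside result is
used. We work with one operator $\partial_z$ on multilinear expressions,
which obeys a chain rule. Applied to a case of the brace axiom, it produces
the next case, with no terms left to cancel. The operator is modelled on the
classical covariant derivative of a tensor field. Its use as the sole tool
of the proof is what we contribute.

Section~\ref{sec1} fixes the definitions and the signs. The proof occupies
Section~\ref{sec2} and ends with Theorem~\ref{main}. In Section~\ref{sec3}
we apply it to free algebras and to nonsymmetric braces.

\section{Braces and Pre-Lie Products}
\label{sec1}

We work with graded modules over a commutative ring $\bk$. All operations
are multilinear of degree $0$, and all morphisms have degree $0$.

Signs are governed by the Koszul rule. The terms of each formula are built
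from the same homogeneous letters, each used once. We fix an order of these
letters, and \emph{every term is understood to carry the Koszul sign of the
order in which the letters appear in it}. Equivalently, a term denotes the
map $L^{\otimes N}\to L$ that first permutes the factors, using
$a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$, and then applies the indicated
operations. These signed permutations compose like ordinary ones and are
natural for maps of degree $0$. Hence substituting into a formula, or
applying an operation to both of its sides, respects the convention.

Capital letters abbreviate finite, possibly empty, lists:
$X=(x_1,\ldots,x_m)$ and $Y=(y_1,\ldots,y_n)$. An \emph{unshuffle}
$(Y_1,\ldots,Y_{m+1})$ of $Y$ is a distribution of its letters among $m+1$
possibly empty lists, each of which keeps the order of $Y$.

\begin{definition}[\cite{LM}]
A \emph{symmetric brace algebra} is a graded module $L$ with operations
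$x\br{x_1,\ldots,x_m}$, $m\geq0$, graded symmetric in $x_1,\ldots,x_m$, such
that $x\br{\ }=x$ and, for all $m,n\geq0$,
\begin{equation}
\label{axiom}
x\br{X}\br{Y}=\sum x\big\langle x_1\br{Y_1},\ldots,x_m\br{Y_m},Y_{m+1}\big\rangle ,
\end{equation}
the sum running over the unshuffles $(Y_1,\ldots,Y_{m+1})$ of $Y$.
\end{definition}

\begin{definition}
A (right) \emph{pre-Lie algebra} is a graded module $L$ with a product
$\circ$ for which $(x\circ y)\circ z-x\circ(y\circ z)$ is graded symmetric
in $y$ and $z$.
\end{definition}

Given any product $\circ$ on $L$, we define the \emph{braces of $\circ$} by
$x\br{\ }:=x$ and the recursion
\begin{equation}
\label{rec}
x\br{x_1,\ldots,x_m,z}:=x\br{x_1,\ldots,x_m}\circ z
-\sum_{j=1}^m x\br{x_1,\ldots,x_j\circ z,\ldots,x_m}.
\end{equation}
By our convention, the $j$th summand carries the sign
$(-1)^{|z|(|x_{j+1}|+\cdots+|x_m|)}$. The arguments are ordered, so there is
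nothing to check in this definition. Its first two cases are
\begin{equation}
\label{low}
x\br{z}=x\circ z,\qquad x\br{y,z}=(x\circ y)\circ z-x\circ(y\circ z).
\end{equation}

\begin{remark}
\label{forced}
Suppose that $L$ has operations $x\br{X}$ with $x\br{\ }=x$, and put
$x\circ z:=x\br{z}$. For $n=1$, equation~(\ref{axiom}) is just a
rearrangement of~(\ref{rec}). So this case of the axiom holds if and only if
the given operations are the braces of $\circ$.
\end{remark}

\section{The Isomorphism of Categories}
\label{sec2}

In this section $L$ is a graded module with an arbitrary product $\circ$,
equipped with the braces~(\ref{rec}).

Let $F$ be a multilinear expression with values in $L$. Declare some of its
letters to be \emph{variables} and the others to be \emph{constants}. For a
new variable $z$, define
\[
\partial_zF:=F\circ z-\sum_{y}F|_{y\mapsto y\circ z},
\]
where $y$ runs over the variables of $F$. This is linear in $F$ and depends
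only on the multilinear map that $F$ defines, so $\partial_z$ may be applied
to both sides of an identity. If $y$ is a variable, $Y$ is a list of
variables, and $u$ involves only constants, then
\begin{equation}
\label{basic}
\partial_z\,y=0,\qquad \partial_z\big(u\br{Y}\big)=u\br{Y,z}.
\end{equation}
The first equation says that $y\circ z-y\circ z=0$, and the second
is~(\ref{rec}).

\begin{lemma}[Chain rule]
\label{chain}
If $x$ is a constant and $x,F_1,\ldots,F_r$ have no letters in common, then
\[
\partial_z\big(x\br{F_1,\ldots,F_r}\big)=x\br{F_1,\ldots,F_r,z}
+\sum_{j=1}^r x\br{F_1,\ldots,\partial_zF_j,\ldots,F_r}.
\]
\end{lemma}

\begin{proof}
By~(\ref{rec}),
\[
x\br{F_1,\ldots,F_r}\circ z=x\br{F_1,\ldots,F_r,z}
+\sum_{j=1}^r x\br{F_1,\ldots,F_j\circ z,\ldots,F_r}.
\]
Subtract $\sum_y x\br{F_1,\ldots,F_r}|_{y\mapsto y\circ z}$ from both sides.
Each variable $y$ occurs in exactly one $F_j$, so on the right this turns
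every $F_j\circ z$ into $\partial_zF_j$.
\end{proof}

\begin{proposition}
\label{ordered}
The braces of any product satisfy~(\ref{axiom}).
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $x\br{X}$.
Assume~(\ref{axiom}) for $Y$, declare the letters of $Y$ to be the
variables, and apply $\partial_z$. By~(\ref{basic}) the left side becomes
$x\br{X}\br{Y,z}$. By Lemma~\ref{chain} and~(\ref{basic}), the term of the
unshuffle $(Y_1,\ldots,Y_{m+1})$ becomes
\begin{multline*}
x\big\langle x_1\br{Y_1},\ldots,x_m\br{Y_m},Y_{m+1},z\big\rangle\\
+\sum_{j=1}^m x\big\langle x_1\br{Y_1},\ldots,x_j\br{Y_j,z},\ldots,
x_m\br{Y_m},Y_{m+1}\big\rangle .
\end{multline*}
These are the $m+1$ ways of appending $z$ to one of the lists $Y_j$, and
every unshuffle of $(Y,z)$ arises in this way exactly once.
\end{proof}

\begin{proposition}
\label{symmetric}
The braces of a pre-Lie product are graded symmetric.
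\end{proposition}

\begin{proof}
By~(\ref{low}), the pre-Lie identity says that $u\br{y,z}$ is symmetric in
$y,z$ for every $u$. Proposition~\ref{ordered} with $Y=(y,z)$ gives
\begin{align*}
x\br{X}\br{y,z}=x\br{X,y,z}
&+\sum_j x\br{\ldots,x_j\br{y,z},\ldots}\\
&+\sum_{i\neq j}x\br{\ldots,x_i\circ y,\ldots,x_j\circ z,\ldots}\\
&+\sum_j\big(x\br{\ldots,x_j\circ y,\ldots,z}
+x\br{\ldots,x_j\circ z,\ldots,y}\big),
\end{align*}
where the dots stand for the unchanged letters of $X$, and the middle sum
includes both $i<j$ and $i>j$. The left side and each of the three sums are
symmetric in $y,z$. Therefore $x\br{X,y,z}=x\br{X,z,y}$.

Now declare every letter except $x$ to be a variable, and apply
$\partial_{w_1},\ldots,\partial_{w_k}$ in turn. By~(\ref{basic}),
\[
x\br{X,y,z,w_1,\ldots,w_k}=x\br{X,z,y,w_1,\ldots,w_k}.
\]
So the braces are invariant under all adjacent transpositions, and hence
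under all permutations.
\end{proof}

We arrive at the theorem of Guin and Oudom~\cite{OG}, which is also the main
result of~\cite[Section~2]{LM}.

\begin{theorem}
\label{main}
Setting $x\circ y:=x\br{y}$ defines an isomorphism from the category of
symmetric brace algebras to the category of pre-Lie algebras. Its inverse
equips a pre-Lie algebra with the braces~(\ref{rec}).
\end{theorem}

\begin{proof}
By Remark~\ref{forced}, the operations of a symmetric brace algebra are the
braces of its product $\circ$, and this product is pre-Lie by~(\ref{low}).
Conversely, by Propositions~\ref{ordered} and~\ref{symmetric}, the braces of
a pre-Lie product form a symmetric brace algebra, whose product is the given
one. Finally, by~(\ref{rec}) and~(\ref{low}), a linear map preserves all the
braces if and only if it preserves $\circ$.
\end{proof}

\begin{remark}
The model for this proof is the space of vector fields on a manifold with a
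connection, with $x\circ z=\nabla_zx$. There $\partial_z$ is given by the
usual formula for the covariant derivative of a tensor, the braces are the
higher covariant derivatives of $x$, and Lemma~\ref{chain} expresses the
fact that differentiation commutes with contraction.
Axiom~(\ref{axiom}) is then a higher order Leibniz formula. For higher
covariant derivatives in this spirit, see Gavrilov~\cite{Gav}
and~\cite{AEMM}.
\end{remark}

\section{Free Algebras and Symmetrized Braces}
\label{sec3}

In this section we use the theorem to recognize symmetric brace algebras
without computing with unshuffles.

\begin{corollary}
\label{test}
Operations $x\br{X}$ with $x\br{\ }=x$ form a symmetric brace algebra if and
only if they satisfy~(\ref{axiom}) for $n=1$ and $x\br{y,z}$ is graded
symmetric in $y,z$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. If they hold, the operations are the
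braces of a pre-Lie product by Remark~\ref{forced} and~(\ref{low}), and
Theorem~\ref{main} applies.
\end{proof}

\begin{example}
In a nonsymmetric brace algebra~\cite{GV} one has $x\{\ \}=x$ and
\[
x\{X\}\{z\}=\sum_{i=0}^m x\{x_1,\ldots,x_i,z,x_{i+1},\ldots,x_m\}
+\sum_{j=1}^m x\{x_1,\ldots,x_j\{z\},\ldots,x_m\}.
\]
Let $x\br{X}$ be the sum of $x\{X\}$ over all orderings of $X$. Summing the
above identity over these orderings gives~(\ref{axiom}) for $n=1$, since the
first sum produces each ordering of $(X,z)$ once. By Corollary~\ref{test} we
obtain a symmetric brace algebra. This result was stated in~\cite{LM} and
proved by Daily and Lada~\cite{DL}.
\end{example}

For a set $A$, let $\mathcal T(A)$ be the free $\bk$-module, placed in degree
$0$, on the isomorphism classes of rooted trees with vertices decorated by
$A$. Write $\bullet_a$ for the one-vertex tree decorated by $a$. Define
$S\br{S_1,\ldots,S_m}$ as the sum, over all maps $v$ from $\{1,\ldots,m\}$ to
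the vertices of $S$, of the trees obtained by joining the root of each $S_j$
to $v(j)$ by a new edge.

The two descriptions of free algebras in~\cite{LM} and~\cite{CL} now follow
together. The argument for freeness is that of~\cite[Section~3]{OG}.

\begin{proposition}
The module $\mathcal T(A)$ is both the free symmetric brace algebra and the
free pre-Lie algebra on the elements $\bullet_a$, $a\in A$.
\end{proposition}

\begin{proof}
The operations are symmetric, and $S\br{\ }=S$. In
$S\br{S_1,\ldots,S_m}\br{Z}$ the tree $Z$ is attached to a vertex either of
$S$ or of one of the $S_j$, which is~(\ref{axiom}) for $n=1$. So
$\mathcal T(A)$ is a symmetric brace algebra by Corollary~\ref{test}.

Let $L$ be a symmetric brace algebra and $\phi$ a map from $A$ to the degree
$0$ part of $L$. Every tree has the form $T=\bullet_a\br{T_1,\ldots,T_m}$,
uniquely up to the order of the $T_j$. A morphism $\wphi$ with
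$\wphi(\bullet_a)=\phi(a)$ must therefore satisfy
\[
\wphi T=\phi(a)\br{\wphi T_1,\ldots,\wphi T_m},
\]
and by symmetry this recursion does define a linear map. Using~(\ref{rec})
in both algebras and induction on the number of vertices of $T$, we get
\begin{align*}
\wphi(T\circ Z)&=\phi(a)\br{\wphi T_1,\ldots,\wphi T_m,\wphi Z}
+\sum_j\phi(a)\br{\ldots,\wphi T_j\circ\wphi Z,\ldots}\\
&=\wphi T\circ\wphi Z .
\end{align*}
By Theorem~\ref{main}, $\wphi$ preserves all braces, and the universal
property holds in both categories.
\end{proof}

\begin{thebibliography}{AEMM}

\bibitem[AEMM]{AEMM}
M.~J.~H. Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon and H.~Z. Munthe-Kaas,
\emph{Algebraic aspects of connections: from torsion, curvature, and
post-Lie algebras to Gavrilov's double exponential and special polynomials},
arXiv:2205.04381.

\bibitem[CL]{CL}
F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees
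operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408.

\bibitem[DL]{DL}
M.~Daily and T.~Lada, \emph{Symmetrization of brace algebras}, Rend. Circ.
Mat. Palermo (2) Suppl. \textbf{79} (2006).

\bibitem[ELM]{ELM}
K.~Ebrahimi-Fard, A.~Lundervold and H.~Z. Munthe-Kaas, \emph{On the Lie
enveloping algebra of a post-Lie algebra}, arXiv:1410.6350.

\bibitem[Foi]{Foi}
L.~Foissy, \emph{Extension of the product of a post-Lie algebra and
application to the SISO feedback transformation group}, arXiv:1705.08132.

\bibitem[Gav]{Gav}
A.~V. Gavrilov, \emph{The Leibniz formula for the covariant derivative and
some of its applications}, Siberian Adv. Math. \textbf{22} (2012).

\bibitem[Ger]{Ger}
M.~Gerstenhaber, \emph{The cohomology structure of an associative ring},
Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem[GV]{GV}
M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy $G$-algebras and moduli
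space operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem[LM]{LM}
T.~Lada and M.~Markl, \emph{Symmetric brace algebras}, Appl. Categ.
Structures \textbf{13} (2005), 351--370; arXiv:math/0307054.

\bibitem[OG]{OG}
J.-M. Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie
algebra}, J. K-Theory \textbf{2} (2008), 147--167; arXiv:math/0404457.
Section numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
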